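\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\alb}{\mathfrak{a}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\hX}{\widehat{X}}
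\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{A short proof of weak Brill-Noether for abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coskun, Nuer and Yoshioka that
classifies the abelian surfaces $X$ on which weak Brill-Noether holds for all
moduli spaces of sheaves of positive rank and slope. Using the Albanese map of
the moduli space, we show that a failure of weak Brill-Noether produces an
endomorphism of $X$ with an eigenvalue strictly between $0$ and $1$. If
$\rho(X)=1$, or if $\rho(X)=2$ and $X$ contains an elliptic curve, this
algebraic integer would be rational, which is impossible. On every other abelian
surface, a single formula gives infinitely many counterexamples.
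\end{abstract}

\maketitle

\section{Introduction}

A general vector bundle on a smooth projective curve never has both $H^0$ and
$H^1$. G\"ottsche and Hirschowitz \cite{GH} proved an analogue for stable bundles
on $\mathbb{P}^2$, but on many other surfaces the analogue is false (see the
survey \cite{CHN}). Coskun, Nuer and Yoshioka \cite{CNY} determined the abelian
surfaces on which it is true. In this paper, we give a simpler proof of their
theorem.

Let $(X,H)$ be a polarized complex abelian surface. We write $\rho(X)$ and
$d(\NS(X))$ for the rank and the discriminant of its N\'eron-Severi lattice, and
$M_{X,H}(\bv)$ for the Gieseker moduli space with Mukai vector $\bv=(r,\xi,a)$.

\begin{Def}
We say that \emph{weak Brill-Noether} holds for $M_{X,H}(\bv)$ if some
$H$-semistable sheaf with Mukai vector $\bv$ has nonzero cohomology in at most
one degree.
\end{Def}

\begin{Thm}[{\cite[Theorem 1.3]{CNY}}]\label{thm:main}
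Let $X$ be an abelian surface.
\begin{enumerate}
\item Suppose that $\rho(X)=1$, or that $\rho(X)=2$ and $-d(\NS(X))$ is a square.
Then weak Brill-Noether holds for $M_{X,H}(\bv)$ for every polarization $H$ and
every $\bv=(r,\xi,a)$ with $\bv^2\ge0$, $r>0$ and $\xi\cdot H>0$.
\item In all other cases, there are a polarization $H$ and infinitely many $\bv$
with $\bv^2\ge0$, $r>0$ and $\xi\cdot H>0$ such that $M_{X,H}(\bv)$ is nonempty
and fails weak Brill-Noether.
\end{enumerate}
\end{Thm}

\begin{Rem}
The case $\rho(X)=1$ goes back to Yoshioka \cite{Y:stab}. In \cite{Y:pres}, he
uses Bridgeland stability to study how weak Brill-Noether depends on the
polarization.
\end{Rem}

The proof in \cite{CNY} shows that a counterexample $\bv$ has a decomposition
$\ell_1\bv_1+\ell_2\bv_2$ with $\bv_i^2=0$, $\langle\bv_1,\bv_2\rangle=1$ and
prescribed signs, and then decides when these Diophantine conditions can be met.
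For nonprimitive $\bv$ it uses Bridgeland wall-crossing. For primitive $\bv$ it
quotes Yoshioka's structure theorem for the Fourier-Mukai transform of a general
stable sheaf \cite[Theorem 3.1]{Y:FM}. We use none of these results, and prove
the following instead.

\begin{Thm}\label{thm:tech}
Let $(X,H)$ be a polarized abelian surface, and let $\bv=(r,\xi,a)$ satisfy
$\bv^2\ge0$, $r>0$ and $\xi\cdot H>0$. Suppose that weak Brill-Noether fails for
$M_{X,H}(\bv)$. Then there are classes $\theta_1,\theta_2\in\NS(X)_\Q$, with
$\theta_1$ ample, and an endomorphism of $X$ with an eigenvalue $t$ on
$H_1(X,\R)$ such that
\[
0<t<1\qquad\text{and}\qquad \bigl(t\theta_1+(1-t)\theta_2\bigr)^2=0.
\]
\end{Thm}

The number $t$ is an algebraic integer, hence irrational. So the intersection
form cannot factor over $\Q$, and this is Theorem \ref{thm:main}(1).

Apart from textbook material, our only input is Yoshioka's theorem \cite{Y:mod}
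that the moduli space is nonempty and irreducible with Albanese variety
$X\times\hX$, when $\bv$ is primitive, $\bv^2>0$ and $H$ is generic. That theorem
holds on all abelian surfaces, whether or not weak Brill-Noether does. The
earlier proof also rests on it, through \cite[Theorem 3.1]{Y:FM}.

The idea of deforming the pieces of a general sheaf independently and comparing
with the Albanese map is Yoshioka's (see the proof of \cite[Theorem 3.1]{Y:FM}).
He uses the \emph{dimension} of the Albanese variety to show that the pieces are
semi-homogeneous, and then counts moduli of $2$-extensions of semi-homogeneous
sheaves. Our new point is to keep the \emph{homomorphism} supplied by the
universal property. Its integrality replaces semi-homogeneity, the moduli count
and the Diophantine analysis, and it also handles polarizations on walls.

Our counterexamples belong to the class found in \cite[Proposition 3.7]{CNY}, and
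the use of Pell's equation comes from \cite[Proposition 4.5]{CNY}. Writing them
explicitly removes the need for structure theorems on abelian surfaces of Picard
rank $3$ and $4$. We do not revisit the other results of \cite{CNY}, such as the
numerical description of all counterexamples.

\subsection*{Organization of the paper}
Section \ref{sec:background} collects the facts we need on stability,
Fourier-Mukai transforms and the Albanese map. In Section \ref{sec:cohomology},
we prove Theorem \ref{thm:tech}. In Section \ref{sec:NS}, we construct the
counterexamples and deduce Theorem \ref{thm:main}.

\section{Background results}\label{sec:background}

\subsection{Mukai vectors}
The Mukai vector of $F\in\Db(X)$ is $\bv(F)=\ch(F)=(\rk F,c_1(F),\chi(F))$, and
the Mukai pairing is
\[
\langle(r,\xi,a),(r',\xi',a')\rangle=\xi\cdot\xi'-ra'-r'a.
\]
On an abelian surface, effective classes are nef, and a nef class is ample
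exactly when its square is positive.

\subsection{Stable sheaves}\label{sec:walls}
Semistable means Gieseker semistable, and $\mu_H$ denotes the slope. A sheaf with
Mukai vector $\bv=(r,\xi,a)$, $r>0$, has reduced Hilbert polynomial, up to a
constant factor,
\[
p_{\bv,H}(n)=\frac{H^2}{2}\,n^2+\frac{\xi\cdot H}{r}\,n+\frac ar.
\]
We use the usual chamber structure (see \cite[\S4.C]{HL} and \cite{MW}). The
\emph{walls} for $\bv$ form a locally finite set of hyperplanes in the ample
cone, depending only on $r$ and $\bv^2$. A polarization is \emph{generic} if it
lies on no wall. If $\bv$ is primitive and the polarization is generic, then
semistable sheaves are stable. Slope semistability is constant on each chamber,
and so it persists at the ample classes in the closure of the chamber.

Let $H$ be any polarization, let $N\in\NS(X)$ avoid the finitely many of these
hyperplanes that contain $H$, and let $m\gg0$. Then $H^\pm=mH\pm N$ are generic,
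and every $H^\pm$-semistable sheaf with Mukai vector $\bv$ is $\mu_H$-semistable.

\subsection{Fourier-Mukai transforms}
We recall some facts from \cite{Mu:dual}. Let $\PP$ be the Poincar\'e bundle on
$X\times\hX$. The transform $\Phi\colon\Db(X)\to\Db(\hX)$ with kernel $\PP$ is an
equivalence. Its inverse is $\hPhi[2]$, where $\hPhi$ has kernel $\PP^\vee$. If
$\bv(F)=(r,\xi,a)$ and $(x,y)\in X\times\hX$, then
\begin{equation}\label{eq:FM}
\bv(\Phi(F))=(a,-\hxi,r),\qquad
\Phi(t_x^*F\otimes\PP_y)\cong t_y^*\Phi(F)\otimes\PP_{-x}.
\end{equation}
Here $\xi\mapsto\hxi$ is an isometry $\NS(X)\to\NS(\hX)$ that identifies the
ample cones.

For a sheaf $F$, the object $\Phi(F)$ is locally a complex of vector bundles in
degrees $0,1,2$ whose fiber at $y$ computes $H^*(X,F\otimes\PP_y)$. Hence its
cohomology sheaf $\Phi^i(F)$ has rank $h^i(F\otimes\PP_y)$ for general $y$, and
$\Phi^0(F)$ is torsion free.

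\begin{Lem}\label{lem:neg}
Let $K=\Phi^0(F)$ for a coherent sheaf $F$. Then $-c_1(K)$ is nef, and if
$c_1(K)=0$, then $\chi(K)\le0$. The same holds with $\hPhi$ in place of $\Phi$.
\end{Lem}

\begin{proof}
Choose $F'\subset F$ of finite colength with $h^0(F')$ minimal. By Krull's
intersection theorem, a nonzero section of $F'$ would lie outside some
$\mathfrak m_x^nF'$, so $h^0(F')=0$. By semicontinuity, the torsion free sheaf
$\Phi^0(F')$ has rank zero, so it vanishes. Thus $K$ embeds in $\Phi^0(F/F')$,
which is an iterated extension of line bundles $\PP_x$. It follows that $K$ has a
filtration with factors $I_Z\otimes\PP_x(-D)$, where $Z$ is finite and $D\ge0$.
Both claims follow. The proof for $\hPhi$ is the same.
\end{proof}

\subsection{The Albanese map}
Set $G=X\times\hX$, and write $gF=t_x^*F\otimes\PP_y$ for $g=(x,y)\in G$. Define
\[
\alb(F)=\bigl((\det\Phi(F))^{-1},\ \det F\bigr)\in\Pic(\hX)\times\Pic(X).
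\]
We write this group additively. Its identity component is $G$, and $\alb$ is
additive on exact triangles.

\begin{Thm}[{\cite[Theorem 0.1]{Y:mod}}]\label{thm:alb}
Let $\bv$ be primitive with $r>0$ and $\bv^2>0$, and let $H$ be generic. Then
$M_{X,H}(\bv)$ is a nonempty, irreducible, smooth projective variety. For any base
point $E_0$, the map $M_{X,H}(\bv)\to G$, $E\mapsto\alb(E)-\alb(E_0)$, is its
Albanese map.
\end{Thm}

We need the standard description of $\alb$ along $G$-orbits (compare
\cite[\S4]{Y:mod}). For a line bundle $L$ of class $\xi$, let
$\phi_\xi\colon X\to\hX$ be the homomorphism $x\mapsto t_x^*L\otimes L^{-1}$. For
$\bu=(r,\xi,a)$, define endomorphisms of $G$ by
\[
\Lambda_\bu=\begin{pmatrix}a&\phi_{\hxi}\\ \phi_\xi&r\end{pmatrix},\qquad
\Lambda'_\bu=\begin{pmatrix}-r&\phi_{\hxi}\\ \phi_\xi&-a\end{pmatrix}.
\]
They are linear in $\bu$ and vanish only for $\bu=0$. By \eqref{eq:FM},
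\begin{equation}\label{eq:orbit}
\alb(gF)-\alb(F)=\Lambda_{\bv(F)}(g).
\end{equation}
Since $(x,-\phi_\xi(x))$ fixes $L$, this gives $\phi_{\hxi}\phi_\xi=\xi^2/2$.
Hence $\phi_\xi\phi_{\hxi}=\xi^2/2$ for ample $\xi$, and then for all $\xi$
because both sides are quadratic in $\xi$. Therefore
\begin{equation}\label{eq:adj}
\Lambda_\bu\Lambda'_\bu=\Lambda'_\bu\Lambda_\bu=\bu^2/2.
\end{equation}

\section{The cohomology of a general sheaf}\label{sec:cohomology}

In this section, we prove Theorem \ref{thm:tech}. We first construct the
endomorphism. We then treat generic polarizations, arbitrary polarizations and
isotropic vectors in turn.

\subsection{Constructing an endomorphism}\label{sec:endo}
Let $\bv=(r,\xi,a)$ be primitive with $r>0$ and $\bv^2>0$. Let $H'$ be a generic
polarization with $\xi\cdot H'>0$, and set $M=M_{X,H'}(\bv)$. We consider two
pairs $(\TT,\FF)$ of classes of objects in $\Db(X)$.
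\begin{enumerate}
\item[(A)] $F\in\TT$ if $\Phi(F)$ is a sheaf, and $F\in\FF$ if $\Phi(F)[1]$ is a
sheaf.
\item[(B)] Fix a polarization $H$. The classes $\TT$ and $\FF$ consist of the
torsion free sheaves all of whose Harder-Narasimhan factors with respect to $H$
have reduced Hilbert polynomial $>p_{\bv,H}$ and $\le p_{\bv,H}$, respectively.
\end{enumerate}
In both cases $\TT$ and $\FF$ are $G$-invariant, and $\Hom(\TT,\FF[i])=0$ for
$i\le0$. Every $E\in M$ lies in an exact triangle
\begin{equation}\label{eq:triangle}
E_1\to E\to E_2\xrightarrow{\ e\ }E_1[1],\qquad E_1\in\TT,\quad E_2\in\FF,
\end{equation}
whose terms are unique up to isomorphism. In case (B) it comes from the
Harder-Narasimhan filtration. In case (A), stability and Serre duality give
$H^2(X,E\otimes\PP_y)=0$ for all $y$. So $\Phi^2(E)=0$, and \eqref{eq:triangle} is
the inverse transform of $\Phi^0(E)\to\Phi(E)\to\Phi^1(E)[-1]$.

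\begin{Lem}\label{lem:key}
In both cases, the vectors $\bv_i=\bv(E_i)$ are constant on a dense open subset
of $M$, and there is $\pi\in\End(G)$ such that
\begin{equation}\label{eq:pi}
\pi\Lambda_{\bv_1}=\Lambda_{\bv_1},\qquad \pi\Lambda_{\bv_2}=0.
\end{equation}
If $\bv_1$ and $\bv_2$ are both nonzero, then $\bv_1^2=\bv_2^2=0$.
\end{Lem}

\begin{proof}
The Quot scheme construction gives a smooth surjection $S\to M$, with $S$
irreducible, induced by a family of sheaves on $X\times S$ \cite[\S4.3]{HL}.
After replacing $S$ by a dense open subset, the objects $E_1$ also form a family.
In case (A), this follows from generic flatness for the cohomology sheaves of the
relative transform. In case (B), it is \cite[Theorem 2.3.2]{HL}. So the $\bv_i$
are constant on the image $U\subset M$ of $S$, and $E\mapsto\alb(E_1)$ descends to
a morphism from $U$ to a translate of $G$. A rational map from a smooth variety
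to an abelian variety is a morphism. Hence Theorem \ref{thm:alb} gives
$\pi\in\End(G)$ with
\begin{equation}\label{eq:factor}
\alb(E'_1)-\alb(E_1)=\pi\bigl(\alb(E')-\alb(E)\bigr)\qquad\text{for all }E,E'\in U.
\end{equation}

Fix $E\in U$. We apply \eqref{eq:factor} and \eqref{eq:orbit} to two deformations
of $E$, noting that endomorphisms of $G$ which agree near $0$ are equal. The
first is $E'=gE$ for $g$ near $0$. It gives $\Lambda_{\bv_1}=\pi\Lambda_\bv$.

The second moves $E_1$ and keeps $E_2$ fixed. Let $W\subset G$ be an affine
neighborhood of $0$. On $X\times W$, let $\EE_1$ be the family $(gE_1)_{g\in W}$
and let $\EE_2$ be the constant family $E_2$. By Serre duality,
\[
\Ext^i(E_2,gE_1)=\Hom(gE_1,E_2[2-i])^\vee=0\qquad\text{for all $i\ge2$ and all $g$}.
\]
So $\Ext^1$ commutes with base change, and $e$ extends to a morphism
$\EE_2\to\EE_1[1]$. Complete it to a triangle $\EE_1\to\EE\to\EE_2\to\EE_1[1]$.
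The derived fiber of $\EE$ at $0$ is the sheaf $E$. After shrinking $W$, the
complex $\EE$ is therefore a flat family of sheaves, all stable and in $U$. Its
fiber $E'$ at $g$ lies in a triangle $gE_1\to E'\to E_2$, so $E'_1\cong gE_1$ by
uniqueness. Both differences in \eqref{eq:factor} now equal $\Lambda_{\bv_1}(g)$,
and we get $\Lambda_{\bv_1}=\pi\Lambda_{\bv_1}$. Since $\bv=\bv_1+\bv_2$, this
proves \eqref{eq:pi}.

By \eqref{eq:adj}, $\Lambda_\bu$ is surjective when $\bu^2\neq0$. So
$\bv_1^2\ne0$ forces $\pi=1$ and $\bv_2=0$, while $\bv_2^2\ne0$ forces $\pi=0$ and
$\bv_1=0$.
\end{proof}

\subsection{The case of a generic polarization}

\begin{Prop}\label{prop:generic}
Let $M=M_{X,H'}(\bv)$ be as in \S\ref{sec:endo}. If weak Brill-Noether fails for
$M$, then the conclusion of Theorem \ref{thm:tech} holds.
\end{Prop}

\begin{proof}
Take a general $E\in M$, use case (A), and write $\bv_i=(r_i,\xi_i,a_i)$. Every
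$E\otimes\PP_y$ lies in $M$, so it has both $H^0$ and $H^1$. Hence
\[
a_1=\rk\Phi^0(E)>0,\qquad a_2=-\rk\Phi^1(E)<0,
\]
and $\bv_1^2=0$ by Lemma \ref{lem:key}. Set $\theta_i=\xi_i/a_i$.

The complex $E_1=\hPhi(\Phi^0(E))[2]$ lies in degrees $\le0$, and
$E_2=\hPhi(\Phi^1(E))[1]$ lies in degrees $\ge-1$. The long exact sequence of
\eqref{eq:triangle} shows that $E_1$ is a sheaf. As in
\cite[Proposition 3.4]{CNY}, it gives an exact sequence
\[
0\to K\to E_1\to E\to C\to0,\qquad K=\hPhi^0(\Phi^1(E)).
\]
In particular, $\bv_2=\bv(C)-\bv(K)$.

\emph{The class $\theta_1$ is ample.} By Lemma \ref{lem:neg},
$\hxi_1=-c_1(\Phi^0(E))$ is nef, so $\xi_1$ is nef. The map $E_1\to E$ is nonzero
and $E$ is torsion free, so $r_1>0$. Thus $\xi_1^2=2r_1a_1>0$.

\emph{The class $\theta_2$ is not nef.} The sheaf $C$ is a quotient of a
semistable sheaf of positive slope. So $c_1(C)\cdot H'\ge0$, with equality only if
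$C$ has finite length. By Lemma \ref{lem:neg}, $c_1(K)\cdot H'\le0$, with equality
only if $\chi(K)\le0$. Equality cannot hold in both, because
$\chi(C)-\chi(K)=a_2<0$. Hence $\xi_2\cdot H'>0$ and $\theta_2\cdot H'<0$.

The segment from $\theta_2$ to $\theta_1$ therefore meets the boundary of the nef
cone at a class $\theta=t\theta_1+(1-t)\theta_2$ with $0<t<1$ and $\theta^2=0$.
Let $(\alpha,\beta)$ be the first row of $\pi$, where $\alpha\in\End(X)$ and
$\beta\in\Hom(\hX,X)$. We pass to real first homology and extend $\phi$ linearly
to real classes. The upper left entries of \eqref{eq:pi}, divided by $a_1$ and
$a_2$, are
\[
\alpha+\beta\phi_{\theta_1}=1,\qquad \alpha+\beta\phi_{\theta_2}=0.
\]
Hence $\alpha+\beta\phi_\theta=t$. The map $\phi_\theta$ is given by the
alternating form $\theta$ on $H_1(X,\R)$, which is degenerate because
$\theta^2=0$. Any nonzero vector in its kernel is an eigenvector of $\alpha$ with
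eigenvalue $t$.
\end{proof}

\subsection{The case of an arbitrary polarization}
The next result is needed only when $H$ lies on a wall.

\begin{Prop}\label{prop:wall}
Let $\bv=(r,\xi,a)$ be primitive with $r>0$ and $\bv^2=2\ell>0$, and let $H$ be a
polarization with $\xi\cdot H>0$. Then there is a generic $H'$ with
$\xi\cdot H'>0$ such that the general sheaf in $M_{X,H'}(\bv)$ is $H$-semistable.
\end{Prop}

\begin{proof}
Take $H^\pm=mH\pm N$ as in \S\ref{sec:walls}, with $m$ so large that
$\xi\cdot H^\pm>0$, and suppose that neither works. Apply case (B) of Lemma
\ref{lem:key} to the two moduli spaces. We get endomorphisms $\pi^\pm$ and
decompositions $\bv=\bv_1^\pm+\bv_2^\pm$ into isotropic vectors of positive rank.
In particular, $\langle\bv_1^\pm,\bv\rangle=\ell$. Set
$k=\langle\bv_1^+,\bv_1^-\rangle$. We reach a contradiction by showing that
$0<k<\ell$ and that $\ell$ divides $k$.

Write $\bv_i^\pm=r_i^\pm\bigl(1,\delta_i^\pm,(\delta_i^\pm)^2/2\bigr)$ and
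$\delta=\xi/r$. The sheaves in both moduli spaces are $\mu_H$-semistable, so
\[
\delta_i^\pm\cdot H=\delta\cdot H,\qquad
(\delta_1^\pm)^2/2>a/r>(\delta_2^\pm)^2/2.
\]
Thus $\delta_1^+\ne\delta_2^-$. Since $(\delta_1^\pm)^2/2>a/r$, stability with
respect to $H^\pm$ forces $\delta_1^\pm\cdot H^\pm<\delta\cdot H^\pm$. That is,
$\delta_1^+\cdot N<\delta\cdot N<\delta_1^-\cdot N$, so
$\delta_1^+\ne\delta_1^-$. By the Hodge index theorem,
\[
\langle\bv_1^+,\bv_i^-\rangle=-\tfrac12\,r_1^+r_i^-(\delta_1^+-\delta_i^-)^2>0
\qquad(i=1,2).
\]
These two numbers add up to $\ell$, so $0<k<\ell$.

Now let $\bw=\bv_1^+-\bv_1^-$ and $\psi=\pi^+-\pi^-$. Then $\bw^2=-2k$,
$\langle\bw,\bv\rangle=0$ and $\psi\Lambda_\bv=\Lambda_\bw$. Applying
\eqref{eq:adj} to $\bv$, $\bw$ and $\bv+\bw$ gives
$\ell\psi=\Lambda_\bw\Lambda'_\bv=-\Lambda_\bv\Lambda'_\bw$. Therefore
\[
\ell^2\psi^2=-\Lambda_\bw\Lambda'_\bv\Lambda_\bv\Lambda'_\bw=\ell k.
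\]
So $\psi^2$ acts on $H_1(G,\Z)$ as the scalar $k/\ell$, and $\ell$ divides $k$.
\end{proof}

\subsection{The case $\bv^2=0$}
Here we use the classical construction of semi-homogeneous bundles as direct
images of line bundles (see \cite{Mu:semi}).

\begin{Prop}\label{prop:isotropic}
If $\bv=(r,\xi,a)$ has $r>0$ and $\bv^2=0$, then weak Brill-Noether holds for
$M_{X,H}(\bv)$ for every polarization $H$.
\end{Prop}

\begin{proof}
Choose a basis $e_1,\dots,e_4$ of $H_1(X,\Z)$ in which
$\xi=d_1\,e_1^*\wedge e_2^*+d_2\,e_3^*\wedge e_4^*$. As $d_1d_2=\pm ra$, we can
write $r=r_1r_2$ with $r_i\mid d_i$. The sublattice spanned by
$r_2e_1,e_2,r_1e_3,e_4$ defines an isogeny $f\colon Y\to X$ of degree $r$ such that
$f^*\xi/r$ is integral. Let $L$ be a general line bundle in this class. It has
cohomology in exactly one degree if $\chi(L)\neq0$, and in none otherwise
\cite[Chapter 3]{BL}. So the same holds for $E=f_*L$. The bundle
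$f^*E=\bigoplus_{x\in\ker f}t_x^*L$ is $f^*H$-semistable and has Chern character
$f^*\bv$. Hence $E$ is $H$-semistable and $\bv(E)=\bv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
If $E$ is semistable with cohomology in at most one degree, then so is
$E^{\oplus n}$. Hence we may assume that $\bv$ is primitive. By Proposition
\ref{prop:isotropic}, $\bv^2>0$. Choose $H'$ as in Proposition \ref{prop:wall}.
The general sheaf in $M_{X,H'}(\bv)$ is $H$-semistable, so it has cohomology in at
least two degrees. By semicontinuity, weak Brill-Noether fails for
$M_{X,H'}(\bv)$, and Proposition \ref{prop:generic} applies.
\end{proof}

\section{Counterexamples and the lattice $\NS(X)$}\label{sec:NS}

In this section, we prove Theorem \ref{thm:main}. We begin with the
counterexamples.

\begin{Prop}\label{prop:counter}
Suppose that $\NS(X)$ contains an ample class $H_0$ and a class $\eta$ with
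\[
H_0^2=2p,\qquad H_0\cdot\eta=0,\qquad \eta^2=-2q<0,
\]
where $pq$ is not a square. Then there are a polarization $H$ and infinitely many
$\bv=(q+1,\xi,a)$ with $\bv^2=2$ and $\xi\cdot H>0$ such that $M_{X,H}(\bv)$ is
nonempty and fails weak Brill-Noether.
\end{Prop}

\begin{proof}
Pell's equation $x^2-pqy^2=1$ has infinitely many integer solutions with $x>q$
and $y>0$. For each of them, let $L$ be a line bundle of class $D=qyH_0-x\eta$.
Then $D^2=-2q$, $D\cdot\eta=2qx$ and $D\cdot H_0>0$. Set
\[
\bv=(q+1,\xi,a)=(q+1,\eta,-1)\,e^D.
\]
We have $\bv^2=2$, so $\bv$ is primitive, and
\[
\xi=q(q+1)y\,H_0-\bigl((q+1)x-1\bigr)\eta,\qquad a=2qx-q(q+1)-1>0.
\]
These vectors are distinct and have the same walls. Choose a generic
$H=mH_0\pm N$ as in \S\ref{sec:walls}, with $N\cdot\eta\neq0$ and with the sign
that makes $\eta\cdot H<0$. Then $\xi\cdot H>0$, and $M_{X,H}(\bv)$ is nonempty by
Theorem \ref{thm:alb}. Let $E\in M_{X,H}(\bv)$. Since $\chi(E)>0$, it suffices to
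prove that $H^1(X,E)\ne0$.

The sheaf $F=E\otimes L^{-1}$ has Mukai vector $(q+1,\eta,-1)$. It is
$\mu_H$-semistable of negative slope, so $H^0(X,F\otimes P)=0$ for all
$P\in\Pic^0(X)$. If $H^2(X,F\otimes P)$ also vanished for all $P$, then
$\Phi(F)[1]$ would be locally free of rank $-\chi(F)=1$. This is impossible,
because the Mukai vector of a line bundle has square $0$ and $\bv(F)^2=2$. By
Serre duality, there is a nonzero map $E\to L'$ to some line bundle $L'$ of class
$D$.

Now $E$ is $\mu_{H_0}$-semistable of the same slope as $L'$, namely
$D\cdot H_0>0$. So the image of this map is $I_Z\otimes L'$ with $Z$ finite, and
its kernel $K$ is $\mu_{H_0}$-semistable of positive slope. Thus $H^2(X,K)=0$, and
$H^1(X,E)$ surjects onto $H^1(X,I_Z\otimes L')$. The latter is nonzero, since
$\chi(I_Z\otimes L')\le-q<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Under either hypothesis, the quadratic form $\theta\mapsto\theta^2$ on
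$\NS(X)_\Q$ is a product of two rational linear forms. Suppose that weak
Brill-Noether fails, and take $\theta_1,\theta_2,t$ from Theorem \ref{thm:tech}.
The polynomial $s\mapsto(s\theta_1+(1-s)\theta_2)^2$ is nonzero at $s=1$ and splits
over $\Q$, so its root $t$ is rational. But $t$ is an eigenvalue of an
endomorphism of the lattice $H_1(X,\Z)$. Hence $t\in\Z$, contradicting $0<t<1$.

(2) Let $H_0$ be ample with $H_0^2=2p$. The lattice $H_0^\perp$ is negative
definite, and we must find $\eta$ in it as in Proposition \ref{prop:counter}.
Take any nonzero $\eta_1\in H_0^\perp$, and write $\eta_1^2=-2q_1$. If $pq_1$ is
not a square, we take $\eta=\eta_1$. This is always so when $\rho(X)=2$, because
then $4pq_1=-n^2d(\NS(X))$, where $n$ is the index of $\Z H_0+\Z\eta_1$.

If $\rho(X)\ge3$ and $pq_1=c^2$ with $c>0$, choose a nonzero $\eta_2$ orthogonal
to $H_0$ and $\eta_1$, and write $\eta_2^2=-2q_2$. For $\eta=k\eta_1+\eta_2$ with
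$k\gg0$, the number $pq=(kc)^2+pq_2$ lies strictly between $(kc)^2$ and
$(kc+1)^2$, so it is not a square.
\end{proof}

\begin{Rem}
In Theorem \ref{thm:main}(1) the sheaf can be taken polystable, so it does not
matter how $S$-equivalence classes are represented. Indeed, if our sheaf is
strictly semistable, apply induction on the rank to the Mukai vectors of its
Jordan-H\"older factors. The resulting polystable sheaves share one reduced
Hilbert polynomial and have $H^2=0$. So their cohomology lies in a common degree,
and we take their direct sum.
\end{Rem}

\end{document}
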